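\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand\refname{Notes and references}

\title{Compact and Scale-Free Slow Clusters in the Fluctuating Hydrodynamics
of Two-Dimensional Dissipative Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of driven two-dimensional granular fluids find clusters of slow
particles with a fractal dimension $d_f$ that drifts from $1.65$ to $1.91$,
and a cluster size exponent $\kappa\approx1.8$. We determine the limiting
exponents for the Gaussian displacement field of linear fluctuating
hydrodynamics, as the dynamic correlation length $\xi$ diverges. For all but a
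vanishing fraction of the values of the overlap, the cluster of a typical slow
particle is compact: $d_f=2$. For every value of the overlap, cluster sizes
follow a power law with $\kappa=2$, up to a cutoff that diverges with $\xi$.
Both results are proved for any ratio of longitudinal to transverse
fluctuations, including the incompressible limit. The coefficient of
restitution enters the field only through this ratio and through overall
scales, so the exponents do not depend on it. In the same model
$\chi_4\propto\xi^2/\ln^2\xi$, which imitates a power law with an exponent
below $2$.
\end{abstract}

\section{Introduction}

Close to dynamical arrest, the slow particles of a fluid gather in clusters.
Many simulations have measured the sizes and shapes of such clusters, and
typically report fractal dimensions and power laws
\cite{Donati,VLZ,Starr}. In two dimensions, Avila, Castillo, Vollmayr-Lee and
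Zippelius \cite{Avila,AvilaPRL} studied up to $4\times10^6$ driven inelastic
disks. They found that the mass $N_c$ and radius of gyration $R_g$ of a slow
cluster obey $N_c\propto R_g^{d_f}$, with $d_f$ rising from $1.65$ to $1.91$
as the packing fraction grows. They also found a size distribution
$P(N_c)\propto N_c^{-1.8}$ and a susceptibility $\chi_4\propto\xi^{1.6}$.
These exponents are fits, and they leave open what happens as $\xi\to\infty$.

It is now established that particle displacements in large two-dimensional
glass formers are strongly affected by long-wavelength elastic and viscous
fluctuations \cite{Shiba16,Vivek,IllingMW,Shiba19}. These fluctuations form a
vector field with logarithmic correlations \cite{IllingStrain,DC}, and the slow
particles are a level set of its norm. Four-point functions of elastic fields
were computed by Toninelli et al.\ \cite{Toninelli}. We know of no derivation
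of their cluster exponents.

The closest rigorous results concern other fields. For the scalar free field on
planar cable graphs, cluster volumes are known together with their logarithmic
corrections \cite{Zhang}. For a vector free field with independent components
in a box of side $\xi$, Aru, Garban and Sep\'ulveda \cite{AGS} excluded
macroscopic clusters of $\{|u|\le a\}$ attached to the boundary when
$a^6\ll\ln\xi$. Muirhead, Rivera and Vanneuville \cite{MRV} proved a sharp
transition without positive association for scalar fields with the symmetries
of the square. The physical problem falls outside these results. The relaxation
time corresponds to $a^2\propto\ln\xi$, and the components of a displacement
field are not independent. Moreover, once the large-scale displacement is
fixed, the remaining percolation problem has no quarter-turn symmetry.

We proceed in three steps.
\begin{itemize}
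\item First, we show that each length scale has a sharply defined crossing
level. We use the strategy of \cite{MRV}, in which concentration replaces
positive association. The new ingredients are an average over small
translations and a geometric lemma that needs only very small rotations.
\item Second, we follow this level from scale to scale around a tagged
particle. This gives our main results, $d_f=2$ and $\kappa=2$
(Theorems~\ref{t:df} and~\ref{t:kappa}).
\item Third, we compute $S_4(q)$ and $\chi_4$ for the same field.
\end{itemize}
The theorems concern the hydrodynamic field. Replacing the disks by this field
is a physical approximation, which we do not derive from the collision rules.

Sec.~\ref{s:model} defines the model, Sec.~\ref{s:results} contains the
results, and Sec.~\ref{s:concl} discusses their scope. Two propositions on the
crossing level are proved in the Appendix.

\section{Model and details of the analysis}\label{s:model}

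Let $u(x)$ be the displacement, during a time $t$, of the material that starts
at $x$. Lengths are measured in particle sizes. In linear fluctuating
hydrodynamics $u$ is Gaussian. For $1/\xi\ll q\ll1$ its spectrum is
\begin{equation}\label{spec}
\langle u_{\bf q}u_{\bf q}^\dagger\rangle\propto
q^{-2}\bigl[J_L\,\hat q\hat q+J_T\,(1-\hat q\hat q)\bigr].
\end{equation}
Here $J_L$ and $J_T$ are the longitudinal and transverse creep compliances at
time $t$, each multiplied by its noise temperature \cite{IllingStrain,Wittmer}.
The length $\xi$ is the distance over which momentum spreads in that time.
Eq.~\eqref{spec} describes a granular fluid whose driving conserves momentum
locally \cite{Fiege,VLAZ}. Other kinds of driving give a different spectrum
\cite{vanNoije}. In a solid $J_L<J_T$, and in a viscous fluid $J_L/J_T\to0$ at
long times. The components are independent only if $J_L=J_T$.

We realize Eq.~\eqref{spec} with smooth cutoffs. Put $n=\ln\xi$, taken to be an
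integer. Fix any smooth radial function $\varphi\not\equiv0$ supported in
$|x|\le1/2$. Let $k$ be the $2\times2$ matrix with columns
$\sqrt{J_L}\,\nabla\varphi$ and $\sqrt{J_T}\,\nabla^\perp\varphi$, and choose
the unit of displacement so that $\int kk^T\,dx=1$. With $W$ a two-component
white noise, define
\begin{equation}\label{field}
u^{i,j}(x)=\int_i^j\!\!\int e^{-s}\,k\bigl(e^{-s}(x-y)\bigr)\,W(dy,ds),
\qquad u=u^{0,n}.
\end{equation}
Thus $u^{i,j}$ collects the wavelengths between $e^i$ and $e^j$. Its covariance
is $\int_i^jK(e^{-s}(x-y))\,ds$, where $K$ is a smooth symmetric matrix with
$K(0)=1$, $\|K\|\le1$, and $K(x)=0$ for $|x|\ge1$. Fourier transformation gives
Eq.~\eqref{spec}.

Disjoint ranges of scales are independent, and $u^{i,j}$ has range of
dependence $e^j$. Its law is invariant under translations, under $u\to-u$, and
under joint rotations of $x$ and $u$. The field $u^{i,j}(e^ix)$ has the law of
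$u^{0,j-i}(x)$.

As in \cite{Avila}, a point is \emph{slow} if $|u|<a$ and \emph{fast} if
$|u|>3a$. Clusters are connected components, and $N_c$ is their area. The
overlap, that is, the slow fraction, is
\begin{equation}\label{Q}
Q=1-e^{-a^2/2n}.
\end{equation}
We let $\xi\to\infty$ with $Q$ in a fixed compact subinterval of $(0,1)$, so
that $a$ is of order $\sqrt n$. The relaxation time $\tau_\alpha$ corresponds
to $Q=1/e$.

\subsection{Averages and notation}

Set $\Delta=\ln^2n$, and let $B(r)$ be the disk of radius $r$ about the origin.
Constants $c,C$ may change from line to line and are uniform in $J_L/J_T$. An
event is \emph{negligible} if its probability is $O(n^{-p})$ for every $p$. All
such bounds below are uniform, so unions of polynomially many of these events
are negligible. We use three standard facts.

\emph{Gaussian bounds.} Apply Borell's inequality in cells of side $e^i$ and
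take a union bound. Outside a negligible event, for all integers $i\le j$ and
$i\le i'$ in $[0,n]$,
\begin{equation}\label{gauss}
|u^{i,i'}|^2\le C(i'-i+1)(j-i+\Delta),\qquad
e^{2i}|\nabla u^{i,i'}|^2\le C(j-i+\Delta)\qquad\text{on }B(200e^j).
\end{equation}

\emph{Duality.} Let $f$ be continuous and $\ell<\ell'$. If $\{f>\ell\}$ does
not cross a rectangle or annulus in one direction, then $\{f<\ell'\}$ crosses
it in the other.

\emph{Peierls bound.} Suppose that lattice cells are bad with negligible
probability and have a bounded range of dependence. Then, for large $n$, a
given cell lies in a connected set of $l$ bad cells with probability at most
$e^{-l}$. Also, it lies in an infinite connected set of good cells with
probability $1-o(1)$.

\section{Results}\label{s:results}

\subsection{Overlap and crossing level}

On the scale $e^m$, all longer wavelengths act as a nearly constant
displacement $h$. The relevant function is therefore $|h+u^{0,m}|$. Long paths
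turn out to single out one of its values.

\begin{proposition}\label{p:level}
There are deterministic numbers $\rho_m(r)$, with $\rho_0(r)=r$, for which the
following holds outside a negligible event. For all $m\le n$ and $|h|\le n^3$,
every path in $B(6e^m)$ of diameter at least $e^m$ contains a point $x$ with
\[
\bigl|\,|h+u^{0,m}(x)|-\rho_m(|h|)\,\bigr|\le C\Delta .
\]
\end{proposition}

The window $\Delta$ is much narrower than the typical displacement $\sqrt n$.
We will not need the value of $\rho_m$, only the following bounds.

\begin{proposition}\label{p:bounds}
(a) For $r\le n^2$ we have $r-C\Delta\le\rho_m(r)\le r+C(m+\Delta)$.

(b) Fix $c>0$ and let $c\sqrt n\le r\le n$. For all $j\le m$ and $r'\le r$,
\[
\rho_j(r')\le r+\omega(m),\qquad
\omega(m)=C\bigl(\Delta+m\,n^{-1/6}\ln n\bigr).
\]
\end{proposition}

Proposition~\ref{p:level} with $m=n$ and $h=0$ shows that the slow particles
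have a sharp percolation transition. Suppose $a>\rho_n(0)+C\Delta+1$. By
duality, each annulus $\xi\le|x-z|\le2\xi$ with
$z\in\frac32\xi\mathbb Z^2$ contains a slow circuit, outside a negligible
event. Circuits around neighbouring $z$ intersect. By the Peierls bound,
\begin{equation}\label{infinite}
\text{the circuit around the origin lies in an infinite slow cluster, with
probability }1-o(1).
\end{equation}
If instead $a<\rho_n(0)-C\Delta$, long slow paths visit only bad cells, and all
slow clusters are finite.

\subsection{Heterogeneous displacements around a tagged particle}

Tag the particle at the origin, and let $b_s=u^{s,n}(0)$ be the part of its
displacement carried by wavelengths above $e^s$. As $s$ decreases from $n$ to
$0$, $b_s$ is a standard planar Brownian motion. We call $b$ \emph{tame} if it
varies by at most $2\Delta$ on each interval $[j,j+1]$. Define
\[
\Lambda_j=\rho_j(|b_j|),\qquad M_m=\max_{0\le j\le m}\Lambda_j .
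\]
The cluster of the origin ends roughly at the scale where $M_m$ passes $a$.

\begin{lemma}\label{l:tag}
There are a number $\Delta_1=C\Delta$ and an event $\mathcal G$, independent of
$b$ and with negligible complement, such that the following holds for every
cutoff $a$. Call the origin \emph{regular} if $\mathcal G$ occurs and $b$ is
tame. Call it \emph{$m$-deep} if, in addition, $M_m\le a-\Delta_1$.
\begin{enumerate}
\item[(i)] If the origin is regular and $M_m\ge a+\Delta_1$, its slow cluster is
contained in $B(6e^m)$.
\item[(ii)] If the origin is $m$-deep with $m\ge1$, its slow cluster reaches
$|x|=6e^m$. Moreover, for all $\delta>0$,
\[
\Prob(\text{the origin is $m$-deep and }N_c<\delta e^{2m})\le2\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A_0=B(6)$, and $\mathcal A_j=\{e^j\le|x|\le6e^j\}$ for $j\ge1$.
Write $u=\bar u+u^\circ$, where
\[
\bar u(x)=\E[u(x)\mid b]=-\int_0^nK(e^{-s}x)\,db_s .
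\]
Then $u^\circ$ is independent of $b$. For $x\in\mathcal A_j$, the kernel
$K(e^{-s}x)$ vanishes when $s<j$. When $s\ge j$, it differs from $1$ by
$O(e^{j-s})$ and has an $s$-derivative of the same order. Integration by parts
therefore gives
\begin{equation}\label{ubar}
|\bar u-b_j|\le C\Delta\quad\text{on }\mathcal A_j,\text{ whenever $b$ is
tame.}
\end{equation}

Let $\mathcal G$ be the event that $|u^\circ|\le C\Delta$ on $\mathcal A_0$ and
that the conclusion of Proposition~\ref{p:level} holds for $u^\circ$, with a
larger constant, for all $j$, all $|h|\le n^2$ and all paths in $\mathcal A_j$.
We have
\[
u^\circ=u^{0,j}+(u^{j,n}-b_j)+(b_j-\bar u).
\]
By Eqs.~\eqref{gauss} and \eqref{ubar}, the last two terms are $O(\Delta)$ on
$\mathcal A_j$ outside a negligible event. So the complement of $\mathcal G$ is
negligible.

Suppose the origin is regular, and take $h=b_j$. For a suitable $\Delta_1$,
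every path in $\mathcal A_j$ of diameter at least $e^j$ contains a point with
\[
\bigl||u|-\Lambda_j\bigr|<\Delta_1-1 .
\]
For $j=0$ this holds at every point of $\mathcal A_0$. If
$\Lambda_j\ge a+\Delta_1$, no slow path crosses $\mathcal A_j$, which
proves~(i).

Now suppose the origin is $m$-deep. Then $\mathcal A_0$ is slow. By duality,
for each $1\le j\le m$ there is a slow circuit in $e^j\le|x|\le2e^j$ and a slow
radial crossing of $\mathcal A_j$. Since $2e<6$, each crossing meets the next
circuit as well as its own. All of them therefore belong to the cluster of the
origin.

Define $m$-deep points elsewhere by translation. An $m$-deep point in $B(e^m)$
is connected to distance $6e^m$ from itself, so its cluster meets the $m$th
circuit. Hence all $m$-deep points in a square of diameter $e^m$ share one
cluster. Those with $N_c<\delta e^{2m}$ thus cover an area less than
$\delta e^{2m}$. Taking the expectation and dividing by the area $e^{2m}/2$ of
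the square proves~(ii).
\end{proof}

We enlarge $\Delta_1$ so that also $\rho_m(r)\ge r-\Delta_1$ for $r\le n^2$.

\subsection{Clusters of slow and fast particles}

\subsubsection*{Fractal dimension}

\begin{theorem}\label{t:df}
For large $n$ there is a set of exceptional values of $Q$, of Lebesgue measure
at most $n^{-1/4}$, outside which the following holds uniformly. Given that the
origin is slow, with probability $1-o(1)$ its cluster is either infinite or
satisfies
\[
\ln N_c\ge n^{1/3},\qquad
\left|\frac{\ln N_c}{\ln R_g}-2\right|\le\frac{C}{\ln n}.
\]
The same holds for the cluster of a fast particle.
\end{theorem}

\begin{proof}
Choose integers $\lceil n^{1/3}\rceil=m_0<m_1<\dots<m_I=n$ with
$m_{i+1}\le(1+1/\ln n)\,m_i$ and $I\le C\ln^2n$. The variables $M_m$ do not
depend on $a$. Hence
\[
\int\Prob\bigl(|M_{m_i}-a|<\Delta_1\text{ for some }i\bigr)\,da
\le2(I+1)\Delta_1\le C\ln^4n .
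\]
Call $a$ exceptional if the integrand exceeds $n^{-1/8}$. Since
$dQ/da\le n^{-1/2}$, the corresponding values of $Q$ have measure at most
$Cn^{-3/8}\ln^4n$. For any other $a$, we may assume that the origin is regular
and that no $M_{m_i}$ is within $\Delta_1$ of $a$.

By Proposition~\ref{p:bounds}(a), $M_{m_0}\le|b_0|+Cn^{1/3}$ outside a
negligible event. The probability that $a-Cn^{1/3}<|b_0|<a$ is $O(n^{-1/6})$.
So a slow origin is $m_0$-deep with probability $1-o(1)$. Let $i$ be the last
index for which it is $m_i$-deep.

If $i=I$, then $\rho_n(0)=\Lambda_n\le a-\Delta_1$. By Eq.~\eqref{infinite} and
Lemma~\ref{l:tag}(ii), the cluster is infinite, up to probability $o(1)$.

If $i<I$, the cluster lies in $B(6e^{m_{i+1}})$ by Lemma~\ref{l:tag}(i). Apply
part (ii) with $\delta=1/n$ to all indices. Up to probability $2(I+1)/n$,
\[
\frac{e^{2m_i}}{n}\le N_c\le2\pi R_g^2\le72\pi\,e^{2m_{i+1}} .
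\]
The middle inequality holds because a disk minimizes $R_g$ at fixed area.
Taking logarithms gives the claim.

For fast particles, replace $a$ by $3a$ and $M_m$ by $\min_{j\le m}\Lambda_j$,
and reverse the comparisons with the cutoff. The proof of Lemma~\ref{l:tag} and
Eq.~\eqref{infinite} are symmetric under this change. At the scale $m_0$ one
uses the lower bound in Proposition~\ref{p:bounds}(a).
\end{proof}

\subsubsection*{Cluster size distribution}

The number of finite slow clusters of size at least $N$, per unit area, is
\begin{equation}\label{count}
\mathcal N(N)=\E\bigl[N_c^{-1}\,\mathbf 1\{\text{the origin is slow and }
N\le N_c<\infty\}\bigr].
\end{equation}
A law $P(N_c)\propto N_c^{-\kappa}$ corresponds to
$\mathcal N(N)\propto N^{1-\kappa}$.

We define the cutoff $N^*$ as the size of the largest clusters that hold an
appreciable share of the particles. Precisely, put $a^-=a-\ln^3n$, so that
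$a^-/a\to1$. Then $N^*$ is the supremum of those $N\le\xi^2$ for which the
clusters of $\{|u|<a^-\}$ of area at least $N$ cover a fraction $1/n$ or more
of the plane.

\begin{theorem}\label{t:kappa}
For every $Q\in(0,1)$ and $\eta>0$,
\[
\mathcal N(N)=N^{-1+o(1)}\qquad\text{uniformly for }
\exp(\ln^3n)\le N\le(N^*)^{1-\eta}.
\]
The cutoff diverges: $\ln N^*\ge n^{2/3}/\ln^2n$ for large $n$.
\end{theorem}

\begin{proof}
We begin with the cutoff. Take $m=\lceil n^{2/3}/\ln^2n\rceil$, so that
$\omega(m)=o(a)$. With probability at least $c>0$, we have $|b_s|\le a/2$ for
all $s\le m$. By Proposition~\ref{p:bounds}(b), a regular origin is then
$m$-deep for the cutoff $a^-$. Lemma~\ref{l:tag}(ii) with a small constant
$\delta$ gives $N^*\ge\delta e^{2m}$.

Eq.~\eqref{count} gives $\mathcal N(N)\le1/N$ at once. For the lower bound, fix
$0<\eta'<\eta$ and put $m=\lceil\frac12(1+\eta')\ln N\rceil$. Then
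$m\le(1-\eta^2)n+1$ and $72\pi e^{2m}<N^*$. Let $\hat e$ be a unit vector.

We first find an integer $H=o(m)$ and an event $\mathcal E$ for the path $b$,
with $\Prob(\mathcal E)\ge e^{-o(m)}$, on which $b$ varies by at most $\Delta$
on each interval $[j,j+1]$ and
\begin{equation}\label{E}
M_m\le a-\Delta_1,\qquad \hat e\cdot b_{m+H}\ge a+2\Delta_1-H .
\end{equation}

\emph{Case $m\ge n^{3/5}$.} By the definition of $N^*$, the cluster of the
origin in $\{|u|<a^-\}$ leaves $B(6e^m)$ with probability at least $1/n$. If
the origin is regular, Lemma~\ref{l:tag}(i) then gives
$M_m<a^-+\Delta_1\le a-\Delta_1$. Take $H=\lceil2\sqrt n\ln n\rceil$. The
remaining conditions fail only on a negligible event, so
$\Prob(\mathcal E)\ge1/(2n)$.

\emph{Case $m<n^{3/5}$.} Here $\omega(m)$ is both $o(m)$ and $o(a)$. Put
\[
r=a-\omega(m)-\Delta_1-\Delta,\qquad H=\lceil a-r+2\Delta_1+\Delta\rceil .
\]
Let $\mathcal E$ be the event that the bound on the variation holds and that
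$|b_s-r\hat e|\le\Delta/2$ for all $s\le m+H$. Proposition~\ref{p:bounds}(b)
gives Eq.~\eqref{E}. The path arrives within $\Delta/4$ of $r\hat e$ at
$s=m+H$ with probability at least $c/n$. It then stays within $\Delta/4$ of its
point of arrival with probability at least $c\,e^{-Cm/\Delta^2}$. So
$\Prob(\mathcal E)\ge e^{-o(m)}$.

We now push the tagged particle out of the slow range just above the scale
$e^m$. Let $g(s)$ vanish on $[0,m]$, rise linearly to $H$ at $s=m+H$, and fall
linearly to $0$ at $s=n$. Then $|g'|\le1$ and $\int g'^2\,ds\le2H$. The
Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
\Prob(b-g\hat e\in\mathcal E)\ge\Prob(\mathcal E)^2e^{-2H}=e^{-o(m)} .
\]
On this event $b$ is tame, $M_m\le a-\Delta_1$, and
$\Lambda_{m+H}\ge|b_{m+H}|-\Delta_1\ge a+\Delta_1$. The event is independent of
$\mathcal G$, so their intersection has probability $P_0\ge e^{-o(m)}$.

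Apply Lemma~\ref{l:tag} with $\delta=P_0/4$. With probability at least $P_0/2$,
\[
N\le\tfrac14P_0\,e^{2m}\le N_c\le36\pi\,e^{2(m+H)} .
\]
By Eq.~\eqref{count}, $\mathcal N(N)\ge e^{-2m-o(m)}=N^{-1-\eta'-o(1)}$. Since
$\eta'$ is arbitrary, the theorem follows.
\end{proof}

In ordinary percolation a power law requires tuning to the threshold, and the
large clusters there are fractal. Here the power law holds at every overlap,
while typical clusters are compact. The size of a cluster is set by the scale
at which the coarse-grained displacement crosses a boundary, and this can
happen at any scale.

\subsection{Dynamic susceptibility $\chi_4$ and four-point structure factor
$S_4(q)$}

This calculation follows the one for elastic modes in \cite{Toninelli}, adapted
to the overlap and to Eq.~\eqref{spec}. Let $w(u)=\theta(a-|u|)$. Up to the
number density, $S_4(q)$ is the Fourier transform of the covariance of
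$w(u(x))$, and $\chi_4=S_4(0)$.

For $|x|\ge1$, the covariance of $u(0)$ and $u(x)$ is $\mathcal C(x/\xi)$,
where $\mathcal C(y)=\int_0^\infty K(e^sy)\,ds$. This matrix vanishes for
$|y|\ge1$, and otherwise $\|\mathcal C(y)\|\le\ln(1/|y|)$.

Expand $w$ in Hermite polynomials. Odd orders vanish, and the orders from four
upward contribute at most $\|\mathcal C/n\|^4$ to the covariance. By the heat
equation and Eq.~\eqref{Q}, the second-order coefficient is
\[
\E\,\partial_\alpha\partial_\beta w=\delta_{\alpha\beta}\,\partial_nQ
=\delta_{\alpha\beta}\,(1-Q)\ln(1-Q)/n .
\]
The second-order term is therefore
$\frac12(\partial_nQ)^2\operatorname{tr}\mathcal C^2$. The region $|x|<1$
contributes $O(1)$ to $S_4$. Hence, uniformly in $q$,
\begin{equation}\label{S4}
S_4(q)=\frac{[(1-Q)\ln(1-Q)]^2}{2}\,\frac{\xi^2}{\ln^2\xi}
\left[\int e^{i\xi q\cdot y}\operatorname{tr}\mathcal C(y)^2\,dy
+O\!\left(\frac1{\ln^2\xi}\right)\right].
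\end{equation}
So $S_4(q)/\chi_4$ becomes a function of $q\xi$, as observed in \cite{Avila},
and $\chi_4\propto\xi^2/\ln^2\xi$.

The local slope of this law is $2-2/\ln\xi$. It equals $1.6$ at
$\xi\approx150$, which is of the order of the largest measured length, $72$
particle radii \cite{AvilaPRL}. The agreement is only suggestive, because the
two definitions of $\xi$ differ by a constant factor.

\subsubsection*{Dependence on cutoff and inelasticity}

The cutoff $a$ enters only through $Q$. The coefficient of restitution
$\varepsilon$ changes the noise temperatures and the compliances. It therefore
affects the unit of displacement, the length $\xi$, and the ratio $J_L/J_T$.
The exponents above depend on none of these. Within the model, this accounts
for the insensitivity of the exponents to $a$ and $\varepsilon$ reported in
\cite{Avila}.

\section{Conclusions}\label{s:concl}

For the hydrodynamic displacement field, the fitted exponents
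$d_f=1.65$--$1.91$ and $\kappa\approx1.8$ are replaced by the exact limiting
values $d_f=2$ and $\kappa=2$. The law $\chi_4\propto\xi^{1.6}$ is replaced by
$\xi^2/\ln^2\xi$. This suggests reading the measured rise of $d_f$ with packing
fraction as a slow approach to compactness. It also shows that a power-law size
distribution need not signal a critical point.

The results have the following limits.
\begin{itemize}
\item The model omits local cage jumps, which are presumably responsible for
the exponential tails of the measured displacement distribution. It applies
where long wavelengths dominate the displacement.
\item The limit is approached only logarithmically in $\xi$, and existing
simulations have $\ln\xi\approx4$. We do not predict their finite-$\xi$
exponents.
\item Theorem~\ref{t:df} weights clusters by their mass, whereas the fits in
\cite{Avila} count each cluster once. It also excludes a vanishing fraction of
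the values of $Q$, which we have not identified. Theorem~\ref{t:kappa} holds
for every $Q$, including $1/e$.
\item We expect $N^*$ to grow as a power of $\xi$, but have proved only the
weaker bound in Theorem~\ref{t:kappa}.
\end{itemize}
A simulation could test the mechanism by recomputing the clusters from
displacements measured relative to neighbouring particles. This removes the
field of Eq.~\eqref{field}, and should remove the clusters described here.

\section*{Appendix}

\subsection*{A. Proof of Proposition~\ref{p:level}}

Fix $m$ and $h$, and write $R=e^m$ and $f=|h+u^{0,m}|$. Call a path
\emph{long} if it lies in $B(6R)$ and has diameter at least $R$. Put
\[
F^-=\inf_{\Gamma\text{ long}}\ \max_\Gamma f,\qquad
F^+=\sup_{\Gamma\text{ long}}\ \min_\Gamma f .
\]
Duality gives $F^-\le F^+$. Let $\rho_m(|h|)$ be the smallest median of $F^-$.
It depends only on $|h|$, by rotation invariance.

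Both $F^\pm$ and $\rho_m$ are $1$-Lipschitz in $h$. By a union bound over a
unit net, it suffices to treat one $h$. If $m\le20\ln n$, then
$|u^{0,m}|\le C\Delta$ by Eq.~\eqref{gauss} and the claim is immediate. So
assume $m>20\ln n$.

\begin{lemma}[concentration]\label{l:conc}
Fix $p$ and put $\zeta=n^{-p}R$. Let $\mathcal P$ be a family of paths in
$B(7R)$. Suppose that, with probability at least $n^{-p}$, some path of
$\mathcal P$ lies in $\{f\le\ell\}$. Then, outside a negligible event, some
path of $\mathcal P$ translated by at most $\zeta$ lies in
$\{f\le\ell+C\Delta\}$. The same holds with $-f$ in place of $f$.
\end{lemma}

The variance estimate in the proof is Chatterjee's hypercontractive argument
\cite{Chatterjee}, used for percolation in \cite{MRV} and in exponential form
in \cite{Tanguy}.

\begin{proof}
\emph{Averaging over translations.} Define the field by Eq.~\eqref{field} on a
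torus of side between $100R$ and $200R$. This does not change its law in
$B(10R)$. Use a square lattice of mesh $1/n$, with a power of $2$ sites per
side.

For a lattice vector $z$, let $F_z$ be the minimum over $\gamma\in\mathcal P$
of the largest value of $f$ at sites within $1/n$ of $\gamma+z$. By
Eq.~\eqref{gauss}, this discretization changes levels by at most $1$. With
$L=n^3/\zeta$, define
\[
G=-\frac1n\ln\sum_ze^{-nF_z-L|z|}.
\]
There are at most $e^{Cn}$ terms. Outside a negligible event $f$ varies by at
most $Cn$, whereas $L|z|/n>n^2$ for $|z|>\zeta$. Hence
\begin{equation}\label{sandwich}
\min_{|z|\le\zeta}F_z-C\le G\le F_0 .
\end{equation}

Almost surely $f$ takes distinct values at distinct sites, because some of the
noise affects one site and not the other. So $F_z=f(X_z)$ for a unique site
$X_z$. The derivatives $\mu(x)=\partial G/\partial f(x)$ form a probability
distribution. It is the law of $X_z$ when $z$ is drawn with weight proportional
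to $e^{-nF_z-L|z|}$.

Translating the field by $y$ relabels the $F_z$ and changes the normalized
weights by factors of at most $e^{2L|y|}$. By stationarity,
\[
\E\mu(S)\le e^{2L|y|}\,\E\mu(S+y)\quad\text{for every set }S .
\]
Tile the torus by dyadic squares $S$ with side in $[e^s,2e^s)$. Summing over
the disjoint translates with $|y|\le1/L$ gives
\begin{equation}\label{deloc}
\beta_s:=\max_S\E\mu(S)\le C(Le^s)^2\le n^Ce^{-2(m-s)} .
\end{equation}

\emph{Variance.} Let $Y=e^{\lambda G}$ with $\lambda$ real. It is a function of
a finite standard Gaussian vector. A superscript $\tau$ denotes evaluation on a
copy with correlation $\tau$. We use the covariance formula and the
hypercontractive inequality \cite{Chatterjee}:
\[
\Var Y=\int_0^1\E\langle\nabla Y,\nabla Y^\tau\rangle\,d\tau,\qquad
\E[U V^\tau]\le\|U\|_{1+\tau}\|V\|_{1+\tau}.
\]
The gradient of $f(x)$ with respect to $u^{0,m}(x)$ is a unit vector. The
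kernel $K(e^{-s}(x-y))$ has norm at most $1$ and couples only equal or adjacent
squares. Therefore
\[
\Var Y\le9\lambda^2\int_0^m\!ds\int_0^1\!d\tau\,
\sum_S\|Y\mu(S)\|_{1+\tau}^2 .
\]
Since $0\le\mu(S)\le1$, H\"older's inequality gives
\[
\|Y\mu(S)\|_{1+\tau}^2\le
\E[Y^2\mu(S)]\;\bigl(\E\mu(S)\bigr)^{(1-\tau)/(1+\tau)} .
\]
The sum over $S$ is thus at most $\beta_s^{(1-\tau)/2}\,\E Y^2$. Its integral
over $\tau$ is at most $\min\{1,2/\ln(1/\beta_s)\}\,\E Y^2$. Integrating over
$s$ with Eq.~\eqref{deloc}, we obtain
\[
\Var e^{\lambda G}\le v\lambda^2\,\E e^{2\lambda G},\qquad v=C\ln n .
\]

\emph{Tails.} With $\Phi(\lambda)=\E e^{\lambda(G-\E G)}$, the last bound reads
$(1-v\lambda^2)\Phi(2\lambda)\le\Phi(\lambda)^2$. Iterating it gives
\[
\Phi(\pm v^{-1/2})\le\prod_{j\ge0}(1-4^{-j-1})^{-2^j}<\infty .
\]
So $\Prob(|G-\E G|>\Delta)\le Ce^{-\Delta/\sqrt v}$, which is negligible.

By hypothesis and Eq.~\eqref{sandwich}, $G\le\ell+1$ with probability at least
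$n^{-p}/2$. Hence $\E G\le\ell+1+\Delta$, and $G\le\ell+1+2\Delta$ outside a
negligible event. The left inequality in Eq.~\eqref{sandwich} finishes the
proof. The argument is identical for $-f$.
\end{proof}

The \emph{width} of a path in a direction is the length of its projection on
that direction. The next lemma says that a path of limited length cannot look
round along all of its pieces.

\begin{lemma}[geometry]\label{l:geom}
Let $D\ge1$ and let $n$ be large. A path of diameter at least $D$ and length at
most $e^{Cn}$ has a subpath whose diameter $d$ lies in $[D/2,D]$ and whose
width in some direction is at most $(1-n^{-2})\,d$.
\end{lemma}

\begin{proof}
Suppose not. Take any subpath with diameter $d\in[D/2,D]$. By continuity we can
cut it into two parts of equal diameter. As in Borsuk's partition problem, we
compare their support functions $h_1$ and $h_2$.

By the intermediate value theorem, $h_1-h_2$ takes the same value at some pair
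of opposite directions. The same part then touches both supporting lines, so
its width in that direction equals the width of the whole. Both parts therefore
have diameter at least $(1-n^{-2})\,d$.

Start from a subpath of diameter $D$ and repeat this $l=\lfloor n^2/2\rfloor$
times. We obtain $2^l$ non-overlapping subpaths, each of diameter at least
$(1-n^{-2})^lD\ge D/2$. This contradicts the bound on the length.
\end{proof}

We now prove the following claim.
\begin{equation}\label{claim}
\text{If }\Prob(F^-\le\ell)\ge\tfrac12,\text{ then }F^+\le\ell+C\Delta
\text{ outside a negligible event.}
\end{equation}

\emph{Step 1: a subpath that is not round.} Put $\vartheta=\pi/n^4$ and
$D=\vartheta^2R$. Suppose $F^-\le\ell$ and Eq.~\eqref{gauss} holds. Then
$\{f\le\ell+2\}\cap B(7R)$ contains a self-avoiding lattice path of mesh $1/n$
and diameter at least $R/2$. Its length is at most $e^{Cn}$, so
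Lemma~\ref{l:geom} gives a subpath $\sigma$.

The width $\mathsf w(\psi)$ of $\sigma$ in the direction $\psi$ is
$\pi$-periodic and $d$-Lipschitz, with maximum $d$. On the grid
$\vartheta\mathbb Z$ it therefore varies by at least $D/(4n^2)$. Put
$g=D/(4n^6)$. Going once around the $n^4$ grid directions, we find two distinct
directions $\psi_1,\psi_2$ with
\[
\mathsf w(\psi_1+\vartheta)\ge\mathsf w(\psi_1)+g,\qquad
\mathsf w(\psi_2+\vartheta)\le\mathsf w(\psi_2)-g .
\]

\emph{Step 2: making this subpath likely.} Choose $\zeta=n^{-p}R\le g/100$,
with $p$ fixed. The \emph{type} of $\sigma$ consists of $\psi_1$, $\psi_2$, and
the endpoints of its projections on the four directions $\psi_i$ and
$\psi_i+\vartheta$, rounded to multiples of $\zeta$.

There are polynomially many types, so one of them occurs with probability at
least $n^{-C}$. Fix that type. By Lemma~\ref{l:conc}, outside a negligible
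event $\{f\le\ell+C\Delta\}$ contains a path of this type, up to a translation
by at most $\zeta$.

A joint rotation by $-\vartheta$ moves $h$ by at most $\vartheta n^3\le1$. So
the same statement holds for the rotated type, at the cost of raising the level
by $1$.

Let $x_1,x_2$ be the projections on $\psi_1,\psi_2$. Let $l_i$ be the mean of
the rounded widths in the directions $\psi_i$ and $\psi_i+\vartheta$. We have
obtained two kinds of paths:
\begin{itemize}
\item[(I)] $x_1$-width at most $l_1-g/3$ and $x_2$-width at least $l_2+g/3$;
\item[(II)] $x_1$-width at least $l_1+g/3$ and $x_2$-width at most $l_2-g/3$.
\end{itemize}
In each case the endpoints of both projections are prescribed to within
$2\zeta$. By stationarity and a union bound, outside a negligible event both
kinds occur in $\{f\le\ell+C\Delta\}$ at every translation in
$\zeta\mathbb Z^2\cap B(20R)$.

\emph{Step 3: these paths meet every long path.} Let $\Gamma$ be long. A set
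with widths at most $l_1,l_2\le2D$ has diameter at most $CD/\vartheta<R$. So we
can follow $\Gamma$ until the first time its $x_1$-width reaches $l_1$ or its
$x_2$-width reaches $l_2$. Call this piece $\Gamma'$.

In the first case, take a path of kind (I) whose prescribed projections are
concentric with those of $\Gamma'$ to within $\zeta$. Its $x_1$-range lies
inside that of $\Gamma'$, and its $x_2$-range contains that of $\Gamma'$. The
two paths cross one parallelogram in opposite senses, so they intersect. In the
second case, use kind (II). Either way $\min_\Gamma f\le\ell+C\Delta$, which
proves Eq.~\eqref{claim}.

Taking $\ell=\rho_m(|h|)$ gives $F^+\le\rho_m+C\Delta$. Also
$\Prob(F^+\ge\rho_m)\ge\Prob(F^-\ge\rho_m)\ge\frac12$, so the same argument for
$-f$ gives $F^-\ge\rho_m-C\Delta$. Both bounds hold outside a negligible event.
The proposition follows from the intermediate value theorem along each long
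path.\qed

\subsection*{B. Proof of Proposition~\ref{p:bounds}}

(a) Take $h=n^3\hat e$. By Eq.~\eqref{gauss},
$f=n^3+\hat e\cdot u^{0,m}+O(1)$. Put $\ell=\rho_m(n^3)-n^3$. Outside a
negligible event, every long path contains a point where $\hat e\cdot u^{0,m}$
is within $C\Delta$ of $\ell$. By the symmetry $u\to-u$, it also contains a
point where this component is within $C\Delta$ of $-\ell$.

Thus neither $\{\hat e\cdot u^{0,m}<|\ell|-C\Delta\}$ nor
$\{\hat e\cdot u^{0,m}>-|\ell|+C\Delta\}$ contains a long path. Duality forces
$|\ell|\le C\Delta$.

So every long path has a point with $|\hat e\cdot u^{0,m}|\le C\Delta$. At that
point $|u^{0,m}|\le C(m+\Delta)$, by Eq.~\eqref{gauss}. Evaluating
$|r\hat e+u^{0,m}|$ there bounds $F^-$ from below and $F^+$ from above, and
gives
\begin{equation}\label{oneblock}
r-C\Delta\le\rho_m(r)\le\sqrt{(r+C\Delta)^2+C(m+\Delta)^2}.
\end{equation}
This implies (a).

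(b) Let $\bar\rho_m(r)$ be the maximum of $\rho_j(r')$ over $j\le m$ and
$r'\le r$. Put
\[
T=\lceil n^{1/3}\rceil,\qquad T'=\lceil2\ln n\rceil,\qquad E=n^{1/6}\ln n .
\]
For $c\sqrt n\le r\le n^2$ and $m\le T+T'$, Eq.~\eqref{oneblock} gives
\begin{equation}\label{start}
\bar\rho_m(r)\le r+C\Delta+Cm\,n^{-1/6}.
\end{equation}

For $j>T+T'$, put $i=j-T-T'$ and split
\[
u^{0,j}=u^{0,i}+u^{i,j-T}+u^{j-T,j}.
\]
Let $|h|\le r$. Outside a negligible event, the following hold in $B(6e^j)$.
\begin{itemize}
\item Every path $\Gamma$ of diameter at least $e^j$ has a point $x$ at which
$h'=h+u^{j-T,j}(x)$ satisfies $|h'|\le r+CE$. This follows from
Proposition~\ref{p:level}, scale invariance and Eq.~\eqref{start}.
\item We have $|u^{i,j-T}|\le CE$, and $u^{j-T,j}$ varies by at most $CE$ over
distances up to $e^{j-T}$. This follows from Eq.~\eqref{gauss}.
\item For all $|h'|\le n^3$, every path of diameter at least $n^2e^i$ has a
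point with $|h'+u^{0,i}|\le\rho_i(|h'|)+C\Delta$. To see this, call a cell of
side $e^i$ bad if Proposition~\ref{p:level} at scale $i$ fails around it. A
path violating the statement meets $cn^2$ connected bad cells. By the Peierls
bound this has probability at most $e^{Cn-cn^2}$.
\end{itemize}
Apply the last statement to a piece of $\Gamma$ that contains $x$ and has
diameter $n^2e^i\le e^{j-T}$. It yields a point of $\Gamma$ with
$|h+u^{0,j}|\le\bar\rho_i(r+CE)+CE$. Hence
\[
\rho_j(|h|)\le\bar\rho_{j-T-T'}(r+CE)+CE .
\]
Iterate at most $m/T$ times and finish with Eq.~\eqref{start}. The radii stay
below $n^2$, and the total increase is at most $C(\Delta+mE/T)$, which is of
the form $\omega(m)$.\qed

\begin{thebibliography}{99}
\bibitem{Donati} C. Donati, S. C. Glotzer, P. H. Poole, W. Kob and
S. J. Plimpton, Phys. Rev. E \textbf{60}, 3107 (1999).
\bibitem{VLZ} K. Vollmayr-Lee and A. Zippelius, Phys. Rev. E \textbf{72},
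041507 (2005).
\bibitem{Starr} F. W. Starr, J. F. Douglas and S. Sastry, J. Chem. Phys.
\textbf{138}, 12A541 (2013).
\bibitem{Avila} K. E. Avila, H. E. Castillo, K. Vollmayr-Lee and A. Zippelius,
\emph{Slow and long-ranged dynamical heterogeneities in dissipative fluids},
arXiv:1710.09488.
\bibitem{AvilaPRL} K. E. Avila, H. E. Castillo, A. Fiege, K. Vollmayr-Lee and
A. Zippelius, Phys. Rev. Lett. \textbf{113}, 025701 (2014).
\bibitem{Shiba16} H. Shiba, Y. Yamada, T. Kawasaki and K. Kim, Phys. Rev. Lett.
\textbf{117}, 245701 (2016).
\bibitem{Vivek} S. Vivek, C. P. Kelleher, P. M. Chaikin and E. R. Weeks, PNAS
\textbf{114}, 1850 (2017).
\bibitem{IllingMW} B. Illing et al., PNAS \textbf{114}, 1856 (2017).
\bibitem{Shiba19} H. Shiba, T. Kawasaki and K. Kim, Phys. Rev. Lett.
\textbf{123}, 265501 (2019).
\bibitem{IllingStrain} B. Illing et al., \emph{Strain pattern in supercooled
liquids}, Phys. Rev. Lett. \textbf{117}, 208002 (2016).
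\bibitem{DC} \emph{Displacement correlations in a two-dimensional colloidal
liquid and their relationship with shear strain correlations},
arXiv:2408.07458.
\bibitem{Toninelli} C. Toninelli, M. Wyart, L. Berthier, G. Biroli and
J.-P. Bouchaud, Phys. Rev. E \textbf{71}, 041505 (2005).
\bibitem{Zhang} W. Zhang, \emph{The fate of universal tightness for critical
Gaussian free field clusters}, arXiv:2611.37885.
\bibitem{AGS} J. Aru, C. Garban and A. Sep\'ulveda, \emph{Percolation for 2D
classical Heisenberg model and exit sets of vector valued GFF},
arXiv:2212.06767.
\bibitem{MRV} S. Muirhead, A. Rivera and H. Vanneuville, with an appendix by
L. K\"ohler-Schindler, \emph{The phase transition for planar Gaussian
percolation models without FKG}, arXiv:2010.11770.
\bibitem{Wittmer} \emph{Strain correlation functions in isotropic elastic
bodies: Large wavelength limit for two-dimensional systems}, arXiv:2303.16910.
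\bibitem{Fiege} A. Fiege, T. Aspelmeier and A. Zippelius, Phys. Rev. Lett.
\textbf{102}, 098001 (2009).
\bibitem{VLAZ} K. Vollmayr-Lee, T. Aspelmeier and A. Zippelius, Phys. Rev. E
\textbf{83}, 011301 (2011).
\bibitem{vanNoije} T. P. C. van Noije, M. H. Ernst, E. Trizac and
I. Pagonabarraga, Phys. Rev. E \textbf{59}, 4326 (1999).
\bibitem{Chatterjee} S. Chatterjee, \emph{Superconcentration and Related
Topics} (Springer, 2014).
\bibitem{Tanguy} K. Tanguy, Statist. Probab. Lett. \textbf{106}, 239 (2015).
\end{thebibliography}

\end{document}
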